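\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Singular coefficients in VQR]{Vector quantile regression: Smooth data and singular coefficients}
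\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector quantile regression (VQR) fits a linear model for the quantiles of a vector response by solving an optimal transport (OT) problem under a mean-independence constraint. Without covariates, Caffarelli's theory shows that regular positive densities on convex sets have regular vector quantiles. We show that this fails for VQR in every response dimension $d_y\ge2$, provided that there are sufficiently many covariates. For the Gaussian reference measure, we construct a $C^\infty$ density, positive in the interior of its convex support and with bounded covariates, whose slope coefficient is uniquely determined and diverges at a power rate at the median. For the uniform reference measure, the same happens with a Lipschitz density that is bounded away from zero on a convex body. In both examples the fitted quantiles cross at almost every covariate value, and the Lipschitz constants of the entropic dual potentials diverge as the regularization vanishes. The proof constructs self-similar solutions of the Monge--Amp\`ere system of VQR.
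\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Let $(X,Y)\in\R^{d_x}\times\R^{d_y}$ be a pair of covariates and responses with law $\nu$ and $\E[X]=0$. Let $\mu$ be a reference measure on $\R^{d_y}$; the standard choices are $\calN(0,I_{d_y})$ and the uniform distribution on a cube. Carlier, Chernozhukov and Galichon \cite{CCG16} extended linear quantile regression \cite{KB78} to this setting through the \emph{vector quantile regression} (VQR) problem
\begin{equation}\label{eq:vqr}
\inf\big\{\E[|U-Y|^2/2] : U\sim\mu,\ (X,Y)\sim\nu,\ \E[X\mid U]=0\big\},
\end{equation}
an optimal transport (OT) problem over joint laws of $(U,X,Y)$. The objects of statistical interest are the coefficients in the representation
\begin{equation}\label{eq:linear}
Y=b_0(U)+b_1(U)^\top X .
\end{equation}
They are derivatives of dual potentials: $b_0=\nabla\varphi$ and $b_1=Db$, where $b:\R^{d_y}\to\R^{d_x}$ is the multiplier of the mean-independence constraint. The matrix $b_1(u)$ describes the effect of the covariates at the quantile index $u$.

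To report $b_1(u)$ at a given $u$, or to approximate it uniformly, one needs some regularity of $b_1$. In \cite{CCG16}, continuous differentiability of the potentials is part of the assumption of correct specification. Without that assumption, \cite{CCG17} constructed integrable potentials for nondegenerate densities on convex bodies. It observed that (\ref{eq:linear}) would follow if the potentials were smooth, and proved a weaker relation involving convex envelopes. This leaves a basic question: \emph{do regular data have regular VQR coefficients?}

There are three reasons to expect so. Without covariates, $b_0$ is the Brenier map \cite{Br91}, which is regular in the interior for regular positive densities on convex domains \cite{Ca90,Ca92,CF19}. In classical scalar quantile regression, the population coefficients solve a finite system of equations with a nonsingular Jacobian under standard density conditions, even when the model is misspecified \cite{ACF06}. Finally, Kato and Wang \cite{KW26a} proved that the potentials of entropically regularized VQR are real analytic whenever the marginals are compactly supported.

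This paper shows that the answer is negative, for both standard reference measures and for every $d_y\ge2$. In our examples (\ref{eq:vqr}) has a unique solution, (\ref{eq:linear}) holds with unique coefficients, and
\[
|b_1(u)|\ge |u|^{p-1}\quad\text{for almost every $u$ near the median $u=0$, with $p<1$}.
\]
So even local boundedness of the coefficients fails. The singularity lies in the interior, and neither nonconvex supports nor heavy tails are involved. We also deduce that the analytic potentials of \cite{KW26a} satisfy no interior Lipschitz estimate that is uniform in the regularization parameter.

The reason is that VQR is governed by a system of equations. If $\nu$ has density $n$ and $\Phi_x=\varphi+\ip{b}{x}$, the potentials formally solve
\begin{equation}\label{eq:system}
\int_{\calK_u}(1,x)\,n\big(x,\nabla\Phi_x(u)\big)\det D^2\Phi_x(u)\,dx=(\mu(u),0),
\end{equation}
where $\calK_u$ is the set of $x$ for which $\Phi_x$ has a supporting plane at $u$. We look for planar solutions that are equivariant under rotations and dilations. Four covariates multiply functions that are homogeneous of degree $p$, and the others describe the angular profile of a function of higher degree. Symmetry reduces (\ref{eq:system}) to finitely many linear equations for a weight on the set of profiles. The main difficulty is that the weight must be positive, while every covariate added to enlarge the set of profiles also adds an equation. We solve the equations using two families of degenerate profiles, obtained from thin convex bodies in $\R^6$. The first family produces a strict inequality. The second turns this inequality into an equality without leaving a fixed finite-dimensional space.

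\subsection{Related literature}
The closest works are \cite{CCG17} and \cite{KW26a}. Dual attainment for weak OT with moment constraints, which includes VQR, is established for compactly supported marginals in \cite{CMS25}. Entropic VQR was proposed as a numerical method in \cite{CCDG22}. Explicit bounds on its potentials in the supremum norm, and linear convergence of Sinkhorn-type algorithms, are obtained in \cite{KW26b}. Those bounds stay finite as the regularization vanishes, and our result shows that they have no counterpart for first derivatives. We are not aware of an earlier example of singular VQR coefficients for data to which Caffarelli's theory would apply.

The strategy of choosing a homogeneous equivariant map first, and then finding a regular problem that it solves, comes from the counterexamples of De Giorgi \cite{DG68}, Ne\v{c}as \cite{Ne77} and \v{S}ver\'ak and Yan \cite{SY02} for elliptic systems; see also \cite{MS16}. There one is free to design the coefficients or the integrand. Here the cost is fixed, only the density may be chosen, and the equation is nonlocal through $\calK_u$. The measures in Section \ref{sec:proof3} are weighted versions of the cone-volume measures of convex geometry (cf.\ \cite{BLYZ13}). The proof of Proposition \ref{prop:entropic} adapts the block approximation of \cite{CDPS17} and the cyclical invariance argument of \cite{BGN22}.

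\subsection{Organization}
Section \ref{sec:main} states the main theorem and its consequence for entropic VQR. Section \ref{sec:self} introduces the self-similar potentials and states the balancing theorem on which the construction rests. The results of these two sections are proved in Sections \ref{sec:proof2} and \ref{sec:proof3}. Section \ref{sec:proof3} does not depend on Section \ref{sec:proof2}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\vol$ for Lebesgue measure, and $\mu(u)$ for the density of $\mu$. A convex body is a compact convex set with nonempty interior. We identify $\R^2$ with $\mathbb C$ and write $u=re^{i\theta}$. The letters $c,C$ denote positive constants whose values may change. A function is \emph{flat at $0$} if it is smooth on a punctured neighborhood of $0$ and each of its derivatives, including that of order zero, is $O(|u|^j)$ for every $j$. For $h$ differentiable at $u$, we set
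\[
B_h(v,u):=h(v)-h(u)-Dh(u)(v-u).
\]

\section{Singular coefficients for VQR}\label{sec:main}
\subsection{Main result}
When (\ref{eq:vqr}) has a unique optimal law $\pi^o$, we call Borel maps $b_0:\R^{d_y}\to\R^{d_y}$ and $b_1:\R^{d_y}\to\R^{d_x\times d_y}$ \emph{VQR coefficients} if (\ref{eq:linear}) holds $\pi^o$-a.s. This definition does not depend on a choice of dual potentials. For $u\in\R^{d_y}$, put $r=(u_1^2+u_2^2)^{1/2}$.

\begin{theorem}[Failure of regularity]\label{thm:main}
There exist an integer $d_*$ and $p_0\in(3/4,1)$ with the following property. Let $d_y\ge2$, $d_x\ge d_*$ and $p\in(p_0,1)$, and let $\mu$ be $\calN(0,I_{d_y})$ or $\mathrm{Unif}([-1,1]^{d_y})$. Then there are a convex body $\calX\subset\R^{d_x}$ and a law $\nu$, with $\E[X]=0$ and Lebesgue density $n$, such that the following hold.
\begin{enumerate}
\item[(i)] (Regular data). In the Gaussian case, $n$ is bounded, belongs to $C^\infty(\R^{d_x+d_y})$ and is positive exactly on $\inte\calX\times\R^{d_y}$, and $Y$ is sub-Gaussian. In the uniform case, $\nu$ is supported on $\calX\times\calY$ for a compact box $\calY$, and $n$ is Lipschitz and bounded away from zero on this set.
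\item[(ii)] (Unique coefficients). Problem (\ref{eq:vqr}) has a unique optimal law. VQR coefficients exist and are unique $\mu$-a.e. They are given by $(b_0,b_1)=(\nabla\varphi,Db)$, where $\varphi$ is convex, $b$ is continuous, and both are smooth on $\{r>0\}$.
\item[(iii)] (Singularity). We have $|b_1(u)|\ge r^{p-1}$ whenever $0<r<1/4$. For Lebesgue-a.e.\ $x$, the fitted quantile map $u\mapsto b_0(u)+b_1(u)^\top x$ is not monotone on any neighborhood of $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The uniform example satisfies the hypotheses under which \cite{CCG17} proves dual attainment, up to an affine change of the cube. In both examples, the conditional Brenier maps from $\mu$ to the laws of $Y$ given $X=x\in\inte\calX$ are $C^1$ in the interior by \cite{Ca90,Ca92,CF19}. The singularity is thus created by fitting the linear model.

(ii) At the covariate mean $x=0$, the fitted map $\nabla\varphi$ is monotone. Part (iii) shows that this property need not extend to any neighborhood of the mean.

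(iii) We do not compute $d_*$ or $p_0$. We also do not know whether such examples exist for $d_y=1$, or whether $n$ can be taken $C^\infty$ in the uniform case.
\end{remark}

\subsection{Entropic VQR}
Entropic VQR adds $\varepsilon\,\mathsf{KL}(\pi\,\|\,\mu\otimes\nu)$ to the objective in (\ref{eq:vqr}), where $\pi$ is the law of $(U,X,Y)$ and $\varepsilon>0$. Suppose that $\mu$ and $\nu$ have finite second moments, $X$ is bounded, and $\E[XX^\top]$ is invertible. By \cite[Proposition 2.1, Lemma 2.1 and Theorem 2.1]{KW26a}, there is a unique minimizer $\pi^\varepsilon$, and
\begin{equation}\label{eq:gibbs}
\frac{d\pi^\varepsilon}{d(\mu\otimes\nu)}(u,x,y)=\exp\Big(\frac{f^\varepsilon(u)+\ip{g^\varepsilon(u)}{x}+h^\varepsilon(x,y)-|u-y|^2/2}{\varepsilon}\Big)
\end{equation}
for integrable potentials $(f^\varepsilon,g^\varepsilon,h^\varepsilon)$. For compactly supported marginals, as in our uniform example, these have real analytic versions \cite[Theorem 2.2]{KW26a}. Let $\Lip_B(g^\varepsilon)\in[0,\infty]$ denote the smallest Lipschitz constant on $B$ of a version of $g^\varepsilon$.

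\begin{proposition}[No uniform Lipschitz estimate]\label{prop:entropic}
For the laws constructed in Theorem \ref{thm:main} and every open ball $B$ centered at $0$ of radius at most one, $\Lip_B(g^\varepsilon)\to\infty$ as $\varepsilon\to0+$.
\end{proposition}

\section{Self-similar solutions}\label{sec:self}
\subsection{Homogeneous potentials}
In this section $d_y=2$. For $p\in[3/4,1]$, put $a:=2(1+p)/3$. Then $1<a\le4/3$ and
\begin{equation}\label{eq:exponents}
4(a-p)+2(a-1)=2 .
\end{equation}
We usually suppress the dependence on $p$. Let
\[
H(\theta):=(\cos19\theta,\ \sin19\theta,\ \cos21\theta,\ \sin21\theta),
\]
and let $R_\theta$ be the rotation of $\R^4$ with $R_\theta H(t)=H(t+\theta)$. Let $\calF$ be the set of positive $\pi$-periodic $C^2$ functions, with the $C^2$ topology. For a \emph{profile} $f\in\calF$ and $z=(\xi,y)\in\R^4\times\R^2$, define
\[
S_{f,z}(u):=\ip{u}{y}+r^p\ip{\xi}{H(\theta)}-\frac{r^a}{a}f(\theta),\qquad u\in\R^2 .
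\]
The multiplicative group $\mathbb C\setminus\{0\}$ acts linearly by
\[
\sigma_u(f,\xi,y):=\big(f(\cdot-\theta),\ r^{a-p}R_\theta\xi,\ r^{a-1}e^{i\theta}y\big).
\]
We use the same symbol for the action on any subset of these three variables. Direct substitution gives
\begin{equation}\label{eq:equiv}
S_{\sigma_u(f,z)}(uv)=r^aS_{f,z}(v).
\end{equation}
By (\ref{eq:exponents}), the map $z\mapsto\sigma_uz$ has determinant $r^2$, and the polynomial
\[
Z(z):=|\xi|^4|y|^2
\]
satisfies $Z(\sigma_uz)=r^2Z(z)$. For $z\ne0$, let $[z]$ be the unique $t>0$ with $|\sigma_t^{-1}z|=1$, and set $[0]=0$. This function is smooth away from $0$, and $[\sigma_uz]=r[z]$.

Let $T(f,z)$ denote the maximizer of $S_{f,z}$ when it is unique. We move each maximizer to the point $1$ and set
\[
\Sigma_f:=\big\{\sigma_u^{-1}(f,z): z\ne0,\ u\text{ maximizes }S_{f,z}\big\}\subset\calF\times\R^6 .
\]
Let $m_f$ be the measure on $\Sigma_f$ obtained as the image of Lebesgue measure on $\{z:|T(f,z)|\le1\}$ under $z\mapsto\sigma_{T(f,z)}^{-1}(f,z)$. The next lemma justifies these definitions.

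\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The function $S_{f,z}$ has a maximizer, which is unique for a.e.\ $z$. Every maximizer satisfies $c[z]\le|u|\le C[z]$, uniformly for $(f,p)$ in compact sets.
\item[(ii)] The set $\Sigma_f$ is compact and $m_f$ is finite. If $(f_j,p_j)\to(f,p)$, then every neighborhood of $\Sigma_f$ contains $\Sigma_{f_j}$ for large $j$, and $m_{f_j}\to m_f$ weakly.
\end{enumerate}
\end{lemma}

\subsection{Balancing the covariates}
Let $\calV_L$ be the space of real trigonometric polynomials of degree at most $L$ in $2\theta$. For $f\in\calF$ and integers $k\ge0$, define
\[
V_k(f):=\int_{\Sigma_f}(F,\xi)\,Z(z)^k\,dm_f(F,z),\qquad z=(\xi,y).
\]
Each $F$ in this integral is a translate of $f$, so $V_k(f)\in\calV_L\times\R^4$ when $f\in\calV_L$. The vector $V_k(f)$ is unchanged when $f$ is translated, and it is continuous in $(f,p)$ by Lemma \ref{lem:basic}. We write $\mathbf 1$ for the constant function one.

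\begin{theorem}[Balancing]\label{thm:balance}
There exist $L$, $p_0\in(3/4,1)$, and positive functions $f_1,\dots,f_J\in\calV_L$ with mean one, such that for every $p\in(p_0,1]$:
\begin{enumerate}
\item[(i)] the point $(\mathbf 1,0)$ lies in the interior of the convex cone generated by $V_0(f_1),\dots,V_0(f_J)$ in $\calV_L\times\R^4$;
\item[(ii)] for every $k\ge1$, the vectors $V_k(f_1),\dots,V_k(f_J)$ span $\calV_L\times\R^4$.
\end{enumerate}
\end{theorem}

The covariates will be $x=(f-\mathbf 1,\xi)$. Part (i) yields a positive density, depending only on $f$, under which $T$ has constant density and $x$ has conditional mean zero given $T$. Part (ii) is needed only to match the Taylor series of the Gaussian density at the origin.

\section{Proofs for Section \ref{sec:main}}\label{sec:proof2}
\subsection{Proof of Theorem \ref{thm:main}}
Take $L$, $p_0$ and $f_j$ from Theorem \ref{thm:balance}, and put $d_*:=2L+4$. Until the last step, assume that $d_y=2$ and $d_x=d_*$. Identify the mean-zero functions $w\in\calV_L$ with $\R^{2L}$ through their Fourier coefficients, so that translations in $\theta$ act orthogonally. Write $x=(w,\xi)$. Fix $0<\eta_0<\min_j\min f_j$ and set
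\[
\calW:=\{w:1+w\ge\eta_0\},\qquad \calX:=\calW\times\{|\xi|\le1\}.
\]
The set $\calW$ is a convex body, invariant under translations in $\theta$, whose interior contains $0$ and every $f_j-\mathbf 1$.

\smallskip
\underline{Step 1} (Potentials). Define
\[
\Phi^0_x(u):=\frac{r^a}{a}\big(1+w(\theta)\big)-r^p\ip{\xi}{H(\theta)} .
\]
In the Gaussian case, let $\Phi_x:=\Phi_x^0$ and $\calY:=\R^2$. In the uniform case, let
\[
\Phi_x:=\zeta(r)\Phi_x^0+\Lambda\Psi(r),\qquad\calY:=[-\Lambda,\Lambda]^2 .
\]
Here $\zeta$ is a smooth cutoff equal to $1$ for $r\le1/2$ and to $0$ for $r\ge3/4$. The function $\Psi$ is smooth, convex and zero for $r\le1/4$, with $0\le\Psi'(r)\le r$ and $\Psi'(r)=r$ for $r\ge1/2$. The constant $\Lambda$ is large. In both cases $\Phi_x=\varphi+\ip{b}{x}$, where $\varphi$ is $C^1$ and strictly convex, with $D^2\varphi>0$ away from $0$.

Let $T(x,y)$ be the maximizer of $\ip{\cdot}{y}-\Phi_x$ over $\R^2$. It is unique for a.e.\ $y$, because every maximizer is a subgradient at $y$ of the finite convex function $\Phi_x^*$. We claim that
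\begin{equation}\label{eq:compare}
c[z]\le|T(x,y)|\le C[z]\quad\text{on }\calX\times\calY,\qquad z=(\xi,y),
\end{equation}
and that $T$ agrees with the maximizer for $\Phi^0$ when $z$ is small. Only the uniform case needs an argument. Since $\Phi_{(w,0)}\ge cr^a$, the maximizers tend to $0$ uniformly as $z\to0$. They then lie in the disk $r<1/4$, where $\Phi=\Phi^0$, and Lemma \ref{lem:basic} applies. For $z$ bounded away from $0$, the maximum is bounded below by a positive constant, as in the proof of Lemma \ref{lem:basic}. Hence $|T|\ge c$ there, and (\ref{eq:compare}) follows by compactness.

In the uniform case, a maximizer $u$ lies in $[-1,1]^2$ if and only if $y\in\calY$. Indeed, if $|u|\ge3/4$, then $y=\Lambda u$. If $|u|<3/4$ and $y\neq0$, comparison with $u+y/(8|y|)$ gives $|y|\le C+7\Lambda/8$ with $C$ independent of $\Lambda$. So $|y|<\Lambda$ for large $\Lambda$.

Next, put $s(r):=(r/(1+r))^{a-p}$, and for $u\ne0$ write $\tilde x:=(w,\xi/s(r))$. We claim that
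\begin{equation}\label{eq:bregman}
|\ip{x}{B_b(v,u)}|\le C|\tilde x|\,B_\varphi(v,u)\quad\text{for all $x$, all $v\in\R^2$ and all $u\ne0$},
\end{equation}
where we restrict to $|u|\le2$ in the uniform case. For $u$ in a compact set not containing $0$, this follows from Taylor's formula when $v$ is near $u$, and from strict convexity and the growth of $\varphi$ otherwise. For $\Phi^0$, the general case reduces to $u=1$ by (\ref{eq:equiv}), because $|\sigma_u^{-1}x|\le|\tilde x|$. In the uniform case it remains to consider small $u$ and $|v|\ge1/4$. Then $B_\varphi(v,u)\ge c(1+|v|)$, while the left side of (\ref{eq:bregman}) is at most $C|\tilde x|(1+|v|)$.

Fix $\delta\in(0,1)$ so small that $\{|w|\le\delta\}\subset\inte\calW$ and, by (\ref{eq:bregman}),
\[
\tfrac12B_\varphi(\cdot,u)\le B_{\Phi_x}(\cdot,u)\le\tfrac32B_\varphi(\cdot,u)\quad\text{whenever }|\tilde x|\le\delta .
\]
For such $x$, the point $u$ is the unique maximizer for $y=\nabla\Phi_x(u)$, and $D^2\Phi_x(u)$ is comparable to $D^2\varphi(u)$. Thus $(u,x)\mapsto(x,\nabla\Phi_x(u))$ is a diffeomorphism from $\{u\ne0,\ |\tilde x|<\delta\}$ onto an open set $\calO$, with inverse $(x,y)\mapsto(T(x,y),x)$. In the uniform case we restrict it to $|u|<2$.

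\smallskip
\underline{Step 2} (Moments). For a function $n$ on $\calX\times\calY$, let $\sfM n$ be the density of the image of $(1,\tilde x)\,n\,dx\,dy$ under $T$, where $\tilde x$ is evaluated at $u=T(x,y)$. Our goal is to solve
\begin{equation}\label{eq:goal}
\sfM n(u)=(\mu(u),0).
\end{equation}
Let $\calK_u:=\{x\in\calX:B_{\Phi_x}(\cdot,u)\ge0\}$. The area formula, applied for each fixed $x$, gives
\begin{equation}\label{eq:area}
\sfM n(u)=\int_{\calK_u}(1,\tilde x)\,n\big(x,\nabla\Phi_x(u)\big)\det D^2\Phi_x(u)\,dx
\end{equation}
for a.e.\ $u$ in the support of $\mu$.

There is a second formula when $\Phi=\Phi^0$. Let $m:=\int_\calW m_{\mathbf 1+w}\,dw$. We regard it as a measure in the variables $(x,y)$ by writing $F=\mathbf 1+w$. It is finite and has compact support in $\{z\ne0\}$. Consider the image of Lebesgue measure on $\calW\times\R^6$ under $(x,y)\mapsto(T,\sigma_T^{-1}(x,y))$. By (\ref{eq:exponents}) and (\ref{eq:equiv}), it gives $uA\times E$ exactly $|u|^2$ times the mass of $A\times E$. Uniqueness of Haar measure on $\mathbb C\setminus\{0\}$ shows that it equals $\pi^{-1}du\otimes m$. Extending $n$ by zero, we obtain
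\begin{equation}\label{eq:sym}
\sfM n(u)=\frac1\pi\int\big(1,\widetilde{\sigma_ux}\big)\,n\big(\sigma_u(x,y)\big)\,dm(x,y),
\end{equation}
where $|\widetilde{\sigma_ux}|\le C(1+r)$ on the support of $m$. By Step 1, (\ref{eq:sym}) also holds for small $u$ in the uniform case.

\smallskip
\underline{Step 3} (Solving the system near the origin). There are smooth functions $\rho_k(w)$, invariant under translations in $\theta$, such that
\begin{equation}\label{eq:rho}
\int_\calW V_k(\mathbf 1+w)\rho_k(w)\,dw=\pi(\mathbf 1,0),\qquad k\ge0 .
\end{equation}
To construct them, replace each $V_k(f_j)$ by the average of $V_k(\mathbf 1+w)$ against a smooth probability density supported in $\inte\calW$ and concentrated near $f_j-\mathbf 1$. For each $k$, the corresponding conclusion of Theorem \ref{thm:balance} survives this replacement. For $k\ge1$, take a linear combination of these densities. For $k=0$, take a nonnegative combination plus a small positive multiple of a background function, which is possible because $(\mathbf 1,0)$ is an interior point. The background function is smooth on $\R^{2L}$ and positive exactly on $\inte\calW$ in the Gaussian case, and equal to one in the uniform case. Finally, average over translations in $\theta$.

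Separating the mean of $F$ from its mean-zero part, we can write (\ref{eq:rho}) as
\begin{equation}\label{eq:rho2}
\frac1\pi\int(1,x)\,\rho_k(w)Z(z)^k\,dm=(1,0).
\end{equation}
Write $\mu(u)=\sum_{k\ge0}\mu_kr^{2k}$ near $0$, and set
\[
n_0(w,t):=\mu_0\rho_0(w)+\sum_{k\ge1}\mu_k\rho_k(w)\,t^k\chi_0(t/\varepsilon_k),
\]
where $\chi_0\in C_c^\infty(\R)$ equals one near $0$. As in Borel's lemma, we choose $\varepsilon_k$ so small that the $k$th term has $C^{k-1}$ norm at most $2^{-k}$ and absolute value at most $2^{-k-1}\mu_0\rho_0$. The latter is possible since $\rho_k$ has compact support in $\inte\calW$. Then $n_0$ is smooth, lies between $\mu_0\rho_0/2$ and $2\mu_0\rho_0$, and has Taylor series $\sum_k\mu_k\rho_kt^k$ at $t=0$.

We now regard $n_0$ as the function $n_0(w,Z(z))$ of $(x,y)$. Its value at $\sigma_u(x,y)$ is $n_0(w,r^2Z(z))$. By (\ref{eq:sym}) and (\ref{eq:rho2}), $\sfM n_0-(\mu,0)$ is flat at $0$. In the uniform case $\mu_k=0$ for $k\ge1$, and this difference vanishes near $0$.

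\smallskip
\underline{Step 4} (Cutoff and correction). Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For large $N$, set $\chi_N(t):=\chi(-N^{-1}\log t)$ and $\chi_N(0):=1$. Define
\[
n_1:=\chi_N([z])\,n_0+N^{-1}\big(1-\chi_N([z])\big)\beta .
\]
In the uniform case, $\beta=1$. In the Gaussian case, $\beta=\rho_0(w)\beta_0(\xi)e^{-[z]^3}$, where $\beta_0\ge0$ is smooth and positive exactly on the open unit ball. The function $n_1$ is smooth and has the positivity required in part (i) of the theorem. Put
\[
E=(E_0,E_1):=(\mu,0)-\sfM n_1 .
\]
By (\ref{eq:compare}) and Step 3, $E$ is flat at $0$, and it vanishes near $0$ in the uniform case. Moreover, on the support of $\mu$,
\begin{equation}\label{eq:defect}
\big|E(u)-\big(1-\chi_N(r)\big)(\mu(u),0)\big|\le C\mu(u)/N,
\end{equation}
with $C$ independent of $N$. To see this, note that $|\chi_N([z])-\chi_N(|T|)|\le C/N$ by (\ref{eq:compare}). The first term of $n_1$ therefore contributes $\chi_N(r)(\mu,0)+O(1/N)$ for $r\le Ce^{-N}$, and nothing for larger $r$. In the Gaussian case, the second term contributes at most $CN^{-1}(1+r)e^{-cr^3}$ by (\ref{eq:sym}). In the uniform case it contributes $O(1/N)$, by (\ref{eq:sym}) near the origin and (\ref{eq:area}) elsewhere.

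Let $\kappa$ be a smooth radial probability density supported in $\{|\tilde x|\le\delta/2\}$, with covariance matrix $c_\kappa I$. Define $n_2$ on $\calO\cap(\calX\times\calY)$ by
\[
n_2\big(x,\nabla\Phi_x(u)\big):=\frac{\kappa(\tilde x)\big(E_0(u)+c_\kappa^{-1}\ip{\tilde x}{E_1(u)}\big)}{s(r)^4\det D^2\Phi_x(u)},
\]
and let $n_2=0$ elsewhere. Since $dx=s(r)^4d\tilde x$, formula (\ref{eq:area}) gives $\sfM n_2=E$. Hence $n:=n_1+n_2$ solves (\ref{eq:goal}).

We check positivity for large $N$. Where $\chi_N(r)\le1/2$, (\ref{eq:defect}) gives $n_2\ge0$. Where $\chi_N(r)>1/2$, we have $r\le e^{-N}$ and $\det D^2\varphi=(a-1)r^{2a-4}$. By (\ref{eq:exponents}), the denominator of $n_2$ is then bounded below, so $n_2\ge-C/N$. At such points of $\calO$ we also have $\chi_N([z])\ge1/3$ and $|w|\le\delta$, so $n_1\ge c$. Thus $n\ge n_1/2$ everywhere once $N$ is large. Fix such an $N$. By (\ref{eq:goal}), $n$ is a probability density, and we let $\nu$ be the corresponding law.

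\smallskip
\underline{Step 5} (Regularity of $n$). Consider first the Gaussian case. By (\ref{eq:sym}), $E$ is smooth on $\{u\ne0\}$. By (\ref{eq:compare}), the part of the support of $n_2$ in $\{z\ne0\}$ lies in $\calO$. So $n_2$ is smooth on $\{z\ne0\}$.

On that part of the support, $\sigma_T^{-1}(x,y)$ stays in the compact set $\{(x,\nabla\Phi_x(1)):|x|\le\delta/2\}\subset\calO$. The identity $T\circ\sigma_u=uT$ therefore bounds each derivative of $T$ by a power of $1/r$ as $r=|T|\to0$. The same then holds for every factor of $n_2$ other than $E$, which is flat. By (\ref{eq:compare}), all derivatives of $n_2$ vanish to infinite order as $z\to0$. Hence $n_2$ is smooth everywhere. Finally, $|n_2|\le C\mu(u)(1+r)^{4-2a}$ is bounded, and $|y|\le[z]^{a-1}\le C|T|^{a-1}$ shows that $Y$ is sub-Gaussian.

In the uniform case $n_2$ vanishes near $z=0$. It thus suffices to show that (\ref{eq:area}), with $n=n_1$, is Lipschitz in $u$ on compact sets not containing $0$. Write
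\[
\calK_u=\{x\in\calX:\ell(x,u)\le1\},\qquad \ell(x,u):=\sup_{v\ne u}\frac{-\ip{x}{B_b(v,u)}}{B_\varphi(v,u)} .
\]
For $v=u+h$ with $h$ fixed and $|h|\le c$, the ratio is Lipschitz in $u$ uniformly in $h$, by the integral form of Taylor's formula. For fixed $v$ with $|v-u|\ge c/2$, it is Lipschitz in $u$ uniformly in $v$, because $b$ is bounded and $B_\varphi(v,u)$ is bounded below by a positive multiple of $1+|v|^2$. So $\ell$ is Lipschitz in $u$, uniformly in $x\in\calX$. Since $\ell$ is positively homogeneous in $x$,
\[
(1+C|u-u'|)^{-1}\calK_u\subset\calK_{u'} .
\]
These sets are convex and contain $0$, so $\vol(\calK_u\triangle\calK_{u'})\le C|u-u'|$. The integrand in (\ref{eq:area}) is smooth, and the claim follows. This proves part (i).

\smallskip
\underline{Step 6} (Conclusion). Let $(X,Y)\sim\nu$ and $U:=T(X,Y)$. By (\ref{eq:goal}), $U\sim\mu$ and $\E[X\mid U]=0$. Any feasible triple $(U',X,Y)$ satisfies $\E[\Phi_X(U')]=\int\varphi\,d\mu=\E[\Phi_X(U)]$. Taking expectations in
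\[
\ip{U'}{Y}-\Phi_X(U')\le\ip{U}{Y}-\Phi_X(U)
\]
gives $\E\ip{U'}{Y}\le\E\ip{U}{Y}$, with equality only if $U'=U$ a.s. Hence the law of $(U,X,Y)$ is the unique solution of (\ref{eq:vqr}).

Since $U\ne0$ a.s., the first-order condition gives $Y=\nabla\varphi(U)+Db(U)^\top X$. For $\mu$-a.e.\ $u$, the conditional law of $X$ given $U=u$ has a positive density on $\{|\tilde x|<\delta\}$. An affine function of $x$ is determined by its values almost everywhere on an open set, so the coefficients are unique. This proves part (ii).

For $0<r<1/4$, four components of $b$ equal $-r^pH(\theta)$. Thus $|Db(u)|\ge r^{p-1}|H'(\theta)|\ge r^{p-1}$. If $\xi\ne0$, then $\nabla\Phi_x$ is essentially unbounded near $0$, whereas a monotone map is locally bounded in the interior of its domain. This proves part (iii).

For $d_y>2$, append to $U$ and $Y$ the same independent vector, distributed as the last $d_y-2$ coordinates under $\mu$, and add $\sum_{i\ge3}u_i^2/2$ to $\varphi$. For $d_x>d_*$, append independent centered covariates supported on a ball, and set the new components of $b$ to zero. We give these covariates a smooth density that is positive exactly in the open ball in the Gaussian case, and a constant density in the uniform case. The arguments of this step apply unchanged. \qed

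\subsection{Proof of Proposition \ref{prop:entropic}}
We first show that $\pi^\varepsilon\to\pi^o$ weakly. Partition $\R^{d_y}$ into cubes of side $t$. Given $(U,X,Y)\sim\pi^o$, draw $U_t$ from $\mu$ conditioned on the cube containing $U$. Then $(U_t,X,Y)$ is feasible and $|U_t-U|\le Ct$. The relative entropy of its law with respect to $\mu\otimes\nu$ is at most the Shannon entropy of the partition under $\mu$, which is finite. Letting $\varepsilon\to0$ and then $t\to0$, we see that the transport cost of $\pi^\varepsilon$ tends to the value of (\ref{eq:vqr}). The family $(\pi^\varepsilon)$ is tight, the constraint is weakly closed because $X$ is bounded, and the cost is lower semicontinuous. Uniqueness of $\pi^o$ gives the convergence.

Suppose that $\Lip_B(g^\varepsilon)$ is bounded along a sequence $\varepsilon\to0$. Along a subsequence, $g^\varepsilon-g^\varepsilon(0)$ converges uniformly on $B$ to a Lipschitz map $g$. For a map $G$, set
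\[
\Delta_G:=\ip{u-u'}{y-y'}+\ip{G(u)-G(u')}{x-x'} .
\]
We claim that $\Delta_g\ge0$ for any two points $(u,x,y)$ and $(u',x',y')$ in the support of $\pi^o$ with $u,u'\in B$. Otherwise these points have open neighborhoods $A,A'$ such that $\Delta_{g^\varepsilon}\le-c$ on $A\times A'$ for small $\varepsilon$. The density $\varrho^\varepsilon$ in (\ref{eq:gibbs}) satisfies
\[
\varrho^\varepsilon(u,x,y)\,\varrho^\varepsilon(u',x',y')=e^{\Delta_{g^\varepsilon}/\varepsilon}\,\varrho^\varepsilon(u,x',y')\,\varrho^\varepsilon(u',x,y).
\]
Integration gives $\pi^\varepsilon(A)\pi^\varepsilon(A')\le e^{-c/\varepsilon}$, contradicting the portmanteau theorem.

Let $u\in B$ be a point with $r>0$ at which $g$ is differentiable. For small $x,x'$, any $v$ and small $t$, the points $(u,x,\nabla\Phi_x(u))$ and $(u+tv,x',\nabla\Phi_{x'}(u+tv))$ lie in the support of $\pi^o$. For this pair,
\[
0\le\Delta_g=-t\,\ip{(Db(u)+Dg(u))v}{x-x'}+o(t).
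\]
Both signs of $t$ are allowed, so $Dg(u)=-Db(u)$. By Rademacher's theorem, $Db$ is then essentially bounded on $B$. This contradicts Theorem \ref{thm:main}(iii). \qed

\section{Proofs for Section \ref{sec:self}}\label{sec:proof3}
\subsection{Proof of Lemma \ref{lem:basic}}
(i) Maximizers exist because $a>1\ge p$. Each is a subgradient of the finite convex function $y\mapsto\max S_{f,z}$, so the maximizer is unique for a.e.\ $z$. For $z=0$ it is $0$. By (\ref{eq:equiv}), it suffices to prove the bounds when $|z|=1$. The upper bound follows from coercivity. For $r\le1$, the function $\theta\mapsto\ip{u}{y}+r^p\ip{\xi}{H(\theta)}$ has root mean square at least $r/\sqrt2$, and it changes sign under $\theta\mapsto\theta+\pi$. Hence
\[
\max S_{f,z}\ge\sup_{r\le1/4}\big(r/\sqrt2-Cr^a\big)\ge c .
\]
Since $S_{f,z}(u)\to0$ uniformly as $u\to0$, the lower bound follows.

(ii) By (\ref{eq:equiv}), we may restrict the definition of $\Sigma_f$ to $|u|=1$. The corresponding $z$ are bounded by (i), and the condition that $u$ maximizes $S_{f,z}$ is closed in $(u,z,f,p)$. This gives compactness and the statement about neighborhoods. The sets $\{z:|T|\le1\}$ are uniformly bounded along the sequence. Scaling gives $\vol\{|T|\le t\}=t^2\vol\{|T|\le1\}$, so $\{|T|=1\}$ is null. Finally, the maximizers for $(f_j,p_j)$ converge to $T(f,z)$ whenever the latter is defined. Dominated convergence gives $m_{f_j}\to m_f$. \qed

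\subsection{Proof of Theorem \ref{thm:balance}}
\subsubsection{Preliminary lemmas}
We use profiles for which $m_f$ is close to a point mass. Let $I:=[-\pi/6,\pi/6]$, and let $\calE$ be the space of continuous $\pi$-periodic functions that are $C^2$ on $I$. We use the norms
\[
\|F\|:=\max_\R|F|+\max_I\big(|F'|+|F''|\big),\qquad\|(F,\xi)\|:=\|F\|+|\xi| .
\]
Given $v\in\calE\times\R^4$ and $\eta>0$, we say that $(f,p)$ \emph{$\eta$-realizes} $v$ if there are $\lambda,\tau>0$ such that
\begin{enumerate}
\item[(R1)] $Z\ne\tau$ on $\Sigma_f$, and $\|\lambda(F,\xi)-v\|<\eta$ on $\Sigma_f\cap\{Z>\tau\}$;
\item[(R2)] $\lambda\max_{\Sigma_f}\|(F,\xi)\|\cdot m_f(Z<\tau)<\eta\,m_f(Z>\tau)$.
\end{enumerate}

\begin{lemma}\label{lem:realize}
The set of pairs $(f,p)$ that $\eta$-realize $v$ is open in $\calF\times[3/4,1]$. For each such pair and every $k\ge0$, some positive multiple of $V_k(f)$ lies within $2\eta$ of $v$.
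\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{lem:basic}(ii), since $\Sigma_f$ is compact and does not meet $\{Z=\tau\}$. For the second claim, divide $\lambda V_k(f)$ by $\int_{\{Z>\tau\}}Z^k\,dm_f\ge\tau^km_f(Z>\tau)>0$. The contribution of $\{Z>\tau\}$ is within $\eta$ of $v$ by (R1). That of $\{Z<\tau\}$ has norm less than $\eta$ by (R2).
\end{proof}

By openness, it suffices to realize vectors at $p=1$, where $a=4/3$ and the problem has a geometric form. Put
\[
\gamma(\theta):=(H(\theta),\cos\theta,\sin\theta)\in\R^6,\qquad q_z(\theta):=\ip{z}{\gamma(\theta)} .
\]
Then $|\gamma|^2=3$ and $q_z(\theta+\pi)=-q_z(\theta)$. For $z\ne0$, the function $q_z$ has at most $21$ zeros modulo $\pi$. Given $f\in\calF$, let
\[
G:=f^{3/4},\qquad K:=\{z\in\R^6:|q_z|\le G\}.
\]
The set $K$ is a symmetric convex body. We call $(\theta,z)$ a \emph{contact pair} if $z\in K$ and $q_z(\theta)=G(\theta)$.

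We have $S_{f,z}(u)=rq_z(\theta)-\frac34r^{4/3}f(\theta)$. When $q_z(\theta)>0$, the maximum over $r$ equals $\frac14(q_z(\theta)/G(\theta))^4$ and is attained at $r^{1/3}=q_z(\theta)/f(\theta)$. So for $z\in\partial K$ and $t>0$, the maximizers of $S_{f,tz}$ are the points $t^3G(\theta)^{-1}e^{i\theta}$ for which $(\theta,z)$ is a contact pair. It follows that
\begin{equation}\label{eq:contact}
\Sigma_f=\big\{\sigma_{e^{i\theta}}^{-1}\big(f,G(\theta)^{1/3}z\big):(\theta,z)\text{ is a contact pair}\big\}.
\end{equation}
At the displayed point, $Z$ takes the value $G(\theta)^2Z(z)$. The pairs $(\theta,z)$ and $(\theta+\pi,-z)$ give the same point. The angle $\theta(z):=\arg T(f,z)$ is constant on rays, and integration along rays gives
\begin{equation}\label{eq:cone}
\vol\{z:|T(f,z)|\le1,\ \theta(z)\in A\}=\int_K1_A(\theta(z))\,G(\theta(z))^2\,dz
\end{equation}
for every Borel set $A$ of angles. Thus contact angles at which $G$ is small carry little mass.

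Define $z_\pm\in\R^6$ by
\[
q_{z_\pm}(\theta)=\cos\theta\pm\tfrac12\sin\theta\sin20\theta=\cos\theta\pm\tfrac14(\cos19\theta-\cos21\theta).
\]

\begin{lemma}\label{lem:zeros}
For all $z$ near $z_+$ or $z_-$, we have $Z(z)>0$ and $q_z>0$ on $I$. Moreover, $q_z$ has five zeros $\theta_1,\dots,\theta_5$ for which $\gamma(\theta_1),\dots,\gamma(\theta_5)$ are linearly independent.
\end{lemma}

\begin{proof}
The first two claims are immediate. At the six points $\theta=\pi/2+j\pi/40$, $j=\pm1,\pm3,\pm5$, the function $\sin20\theta$ alternates between $1$ and $-1$, and $|\cot\theta|\le\tan(\pi/8)<1/2$. So $q_{z_\pm}$ has five zeros $\theta_i\in(0,\pi)$ at which it changes sign. These zeros persist under small perturbations. It therefore suffices to show that any $q_z$ vanishing at all of them is a multiple of $q_{z_\pm}$.

Write $q_z=A_0+A_1\cos20\theta+A_2\sin20\theta$, where the $A_j$ are linear forms in $(\cos\theta,\sin\theta)$. At each $\theta_i$ we have $\sin20\theta=\mp2\cot\theta$ and $A_1^2\cos^220\theta=(A_0+A_2\sin20\theta)^2$. Hence
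\[
A_1^2\,(\sin^2\theta-4\cos^2\theta)=(A_0\sin\theta\mp2A_2\cos\theta)^2
\]
at these points. Both sides are binary quartic forms, and they agree in five distinct directions, so they are identical. Near $\theta=0$ the left side is nonpositive and the right side is nonnegative. Thus $A_1\equiv0$ and $A_0\sin\theta\equiv\pm2A_2\cos\theta$. This forces $A_2=t\sin\theta$ and $A_0=\pm2t\cos\theta$ for some $t$, so that $q_z=\pm2t\,q_{z_\pm}$.
\end{proof}

For $z=(\xi,y)$ as in Lemma \ref{lem:zeros}, define
\[
v_z:=\Big(\frac{(W|q_z|)^{4/3}}{q_z(0)^{1/3}},\ \xi\Big)\in\calE\times\R^4,\qquad W(\theta):=1+\tfrac14\sin^2\theta .
\]
In the first family of profiles, $K$ collapses onto a segment.

\begin{lemma}\label{lem:needle}
Let $z_0$ be as in Lemma \ref{lem:zeros} and let $\eta>0$. There is $f\in\calF$ such that $(f,1)$ $\eta$-realizes $v_{z_0}$.
\end{lemma}

\begin{proof}
Write $q=q_{z_0}$. Take $G=W(q^2+\delta^2)^{1/2}$ and $f=G^{4/3}$, and let $\delta\to0$. Then $\|f\|_{C^2}\le C\delta^{-2/3}$.

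Decompose $z\in K$ as $z=tz_0+z'$ with $z'\perp z_0$. The vectors $\gamma(\theta_i)$ of Lemma \ref{lem:zeros} span $z_0^\perp$, and $G(\theta_i)\le C\delta$. So $|z'|\le C\delta$. The constraint at $\theta=0$ then gives $|t|\le1+C\delta$. In particular, $\vol K\le C\delta^5$. At a contact pair, $W|q|\le G\le(1+C\delta)|q|+C\delta$, and hence $|q(\theta)|\sin^2\theta\le C\delta$. There are two types of contact pairs.

\emph{Type A: $\theta\in I+\pi\mathbb Z$.} We may assume that $\theta\in I$, so that $|\theta|\le C\delta^{1/2}$. The equality $q_z(\theta)=G(\theta)$ gives $z\to z_0$, uniformly over such pairs. The corresponding points in (\ref{eq:contact}) converge uniformly to $((W|q|)^{4/3},q(0)^{1/3}z_0)$ in $\calE\times\R^6$. Here we use that $q$ is positive on a neighborhood of $I$.

\emph{Type B: $\theta\notin I+\pi\mathbb Z$.} Then $|q(\theta)|\le C\delta$, so $G(\theta)\le C\delta$. At the corresponding point of $\Sigma_f$ we have $Z\le C\delta^2$.

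Take $\lambda=q(0)^{-1/3}$ and $\tau=q(0)^2Z(z_0)/2$. For small $\delta$, condition (R1) holds, and the two types correspond to $Z>\tau$ and $Z<\tau$. By (\ref{eq:cone}), $m_f(Z<\tau)\le C\delta^7$.

To bound $m_f(Z>\tau)$ from below, let $z=z_0+z'$ with $z'\perp z_0$ and $|z'|\le\delta/10$. By the Cauchy--Schwarz inequality, $|q_z|\le1.02\,(q^2+\delta^2)^{1/2}$. So $|q_z|/G\le1.02$ everywhere. Outside $I+\pi\mathbb Z$ we have $W\ge17/16$, and hence $|q_z|/G\le0.96$. On the other hand, $q_z(0)/G(0)\to1$ uniformly. Thus $\theta(z)$ is of type A for small $\delta$. The points $tz$ with $0<t\le1/2$ lie in $K$ and fill a volume of at least $c\delta^5$. So (\ref{eq:cone}) gives $m_f(Z>\tau)\ge c\delta^5$. Since $\delta^{-2/3}\delta^7=o(\delta^5)$, condition (R2) holds for small $\delta$.
\end{proof}

In the second family, $K$ approaches a thin box. The degree of the profile does not increase as $\eta\to0$, which is what allows the construction to close with finitely many covariates.

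\begin{lemma}\label{lem:box}
Let $P\in\calV_L$ be nonnegative and not identically zero, with $P(0)=0$ and with at least $43$ distinct zeros modulo $\pi$. For every $\eta>0$ there is a positive $f\in\calV_L$ such that $(f,1)$ $\eta$-realizes $(P,0)$.
\end{lemma}

\begin{proof}
Choose zeros $\theta_1,\dots,\theta_5$ of $P$ such that $\gamma(0),\gamma(\theta_1),\dots,\gamma(\theta_5)$ form a basis of $\R^6$ and $H(\theta_1),\dots,H(\theta_4)$ form a basis of $\R^4$. This can be done one point at a time, since each of the two independence requirements excludes at most $21$ points modulo $\pi$. Let $z_*=(\xi_*,y_*)$ satisfy $q_{z_*}(0)=1$ and $q_{z_*}(\theta_i)=0$ for all $i$. Then $y_*\ne0$, because the $H(\theta_i)$ span $\R^4$. Also $\xi_*\ne0$, because a nonzero first harmonic has only one zero modulo $\pi$. So $Z(z_*)>0$.

For small $\alpha\in(0,1)$, consider the box
\[
K_\alpha:=\{z:|q_z(0)|\le1,\ |q_z(\theta_i)|\le\alpha\text{ for }i=1,\dots,5\}.
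\]
The polynomial $P$ has at most $L$ distinct zeros modulo $\pi$. By interpolation, there is $h\in\calV_L$ with $h(0)=1$ and $h(\theta_i)=\alpha^{4/3}$, and with $h(\theta')>\max_{z\in K_\alpha}|q_z(\theta')|^{4/3}$ at every other zero $\theta'$ of $P$. Take $f=h+P/\delta$, which is positive for small $\delta$. We let $\delta\to0$ with $\alpha$ fixed. The constants $C$ below do not depend on $\alpha$.

Since $f=h$ at the zeros of $P$, we have $K\subset K_\alpha$. At contact pairs, $G(\theta)=q_z(\theta)$ is therefore bounded. Any limit $(\theta',z')$ of contact pairs thus satisfies $P(\theta')=0$ and $z'\in K_\alpha$. As $P\ge0$, it also satisfies $q_{z'}(\theta')\ge h(\theta')^{3/4}$. By the choice of $h$, up to the symmetry $(\theta,z)\mapsto(\theta+\pi,-z)$, there are only two types of contact pairs. The following limits are uniform.

\emph{Type A:} $\theta\to0$, $G(\theta)\to1$ and $|z-z_*|\le C\alpha+o(1)$.

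\emph{Type B:} $\theta\to\theta_i$ for some $i$, and $G(\theta)\to\alpha$.

Take $\lambda=\delta$ and $\tau=Z(z_*)/2$. For small $\alpha$ and then small $\delta$, the two types correspond to $Z>\tau$ and $Z<\tau$. For type A, $\delta(F,\xi)\to(P,0)$, so (R1) holds. We also have
\[
\delta\max_{\Sigma_f}\|(F,\xi)\|\le C+o(1),\qquad m_f(Z<\tau)\le(\alpha^2+o(1))\vol K_\alpha ,
\]
the latter by (\ref{eq:cone}).

Consider the points $z$ with $\max_i|q_z(\theta_i)|/\alpha<|q_z(0)|<1$. They fill one sixth of the volume of $K_\alpha$. Fix such a point, and choose $t_\delta>0$ with $t_\delta z\in\partial K$. A contact of type B along a sequence $\delta\to0$ would give $t_\delta|q_z(\theta_i)|\to\alpha$ for some $i$ along a subsequence. Then $t_\delta|q_z(0)|>1$ eventually, contradicting $K\subset K_\alpha$. So the contact is eventually of type A. In particular, $t_\delta\to1/|q_z(0)|>1$, and $z\in K$ for small $\delta$. By (\ref{eq:cone}) and Fatou's lemma,
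\[
\liminf_{\delta\to0}m_f(Z>\tau)\ge\tfrac16\vol K_\alpha .
\]
Condition (R2) follows by taking first $\alpha$ and then $\delta$ small.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:balance}}
Let $\Gamma(F,\xi):=(F(0),F'(0),\xi)\in\R^6$, and set
\[
\calP:=\big\{(P,0)\in\ker\Gamma: P\ge c\sin^2\theta\text{ for some }c>0\big\}\subset\calE\times\R^4 .
\]
Every $(P,0)\in\ker\Gamma$ satisfies $|P|\le C\|P\|\sin^2\theta$. Hence $\calP$ is open in $\ker\Gamma$.

\smallskip
\underline{Step 1} (A strict inequality). Write $t=\sin^2\theta$. The power mean inequality gives
\[
\frac12\sum_\pm\big(W|q_{z_\pm}|\big)^{4/3}\le\Big(\big(1+\tfrac t4\big)^2\big(1-\tfrac{3t}4\big)\Big)^{2/3}\le\big(1-\tfrac t4\big)^{2/3}\le1-\tfrac t6 .
\]
Moreover, $\Gamma v_z=(q_z(0),\frac43q_z'(0),\xi)$ is the restriction of an invertible linear function of $z$. This function maps $(z_++z_-)/2$ to $\Gamma(\mathbf 1,0)$. It follows that
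\[
(\mathbf 1,0)-\tfrac12(v_{z_+}+v_{z_-})\in\calP .
\]

Let $z_1,\dots,z_{24}$ be the points $z_+\pm\varepsilon_0e_i$ and $z_-\pm\varepsilon_0e_i$, where $e_1,\dots,e_6$ is the standard basis of $\R^6$. The map $z\mapsto v_z$ is continuous near $z_\pm$. So for a small fixed $\varepsilon_0>0$, the vectors $\Gamma v_{z_j}$ span $\R^6$ and $(\mathbf 1,0)-\frac1{24}\sum_jv_{z_j}\in\calP$. Consequently there is $\eta>0$ with the following property. Whenever $\|v_j-v_{z_j}\|\le2\eta$ for all $j$, the vectors $\Gamma v_j$ span $\R^6$, and
\begin{equation}\label{eq:slack}
(\mathbf 1,0)-\sum_{j=1}^{24}\lambda_jv_j\in\calP\quad\text{for some }\lambda_j>0 .
\end{equation}
Indeed, one solves $\sum_j\lambda_j\Gamma v_j=\Gamma(\mathbf 1,0)$ with $\lambda_j$ close to $1/24$ and uses that $\calP$ is open.

By Lemmas \ref{lem:needle} and \ref{lem:realize}, and the density of trigonometric polynomials in $C^2$, there are positive trigonometric polynomials $f_1,\dots,f_{24}\in\calF$ such that $(f_j,1)$ $\eta$-realizes $v_{z_j}$. Let $v_j$ be a positive multiple of $V_0(f_j)$, computed at $p=1$, that lies within $2\eta$ of $v_{z_j}$. The difference in (\ref{eq:slack}) is then $(Q\sin^2\theta,0)$, where $Q$ is a strictly positive trigonometric polynomial in $2\theta$.

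\smallskip
\underline{Step 2} (Filling the gap). Let $L\ge44$ exceed the degrees of $Q$ and $f_1,\dots,f_{24}$. Consider the Fej\'er kernel
\[
\mathsf F_L(\theta):=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)e^{2ik\theta}=\frac{\sin^2L\theta}{L\sin^2\theta},
\]
which has $L-1$ distinct zeros modulo $\pi$. Put
\[
P_l(\theta):=\sin^2\theta\;\mathsf F_L(\theta-t_l),\qquad t_l:=\frac{l\pi}{2L-1},\quad l=1,\dots,2L-1 .
\]
For $A\in\calV_{L-1}$, let $A^{(L)}$ be obtained by dividing the coefficient of $e^{2ik\theta}$ in $A$ by $1-|k|/L$. Discrete orthogonality gives
\[
A(\theta)\sin^2\theta=\frac1{2L-1}\sum_lA^{(L)}(t_l)\,P_l(\theta).
\]
So the vectors $(P_l,0)$ span the kernel of $\Gamma$ in $\calV_L\times\R^4$. Since $Q$ is fixed, $Q^{(L)}\to Q$ uniformly as $L\to\infty$. We fix $L$ so large that $Q^{(L)}>0$. The following two properties then hold.
\begin{enumerate}
\item[(a)] The point $(\mathbf 1,0)$ is interior to the cone generated by the $v_j$ and the $(P_l,0)$. Indeed, these vectors span $\calV_L\times\R^4$, and $(\mathbf 1,0)$ is a combination of them in which every coefficient is positive.
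\item[(b)] For all $v_j'\in\calV_L\times\R^4$ with $\|v_j'-v_{z_j}\|\le2\eta$, the $v_j'$ and the $(P_l,0)$ together span $\calV_L\times\R^4$.
\end{enumerate}
Both properties are open, and the tuples $(v_j')$ in (b) form a compact set. Hence there is $\eta'>0$ such that (a) and (b) persist when each $(P_l,0)$ is replaced by any vector of $\calV_L\times\R^4$ within $2\eta'$ of it. By Lemma \ref{lem:box}, we may choose positive $f_{24+l}\in\calV_L$ such that $(f_{24+l},1)$ $\eta'$-realizes $(P_l,0)$. Set $J:=2L+23$.

\smallskip
\underline{Step 3} (Lowering the exponent). By Lemma \ref{lem:realize} and (a), part (i) of the theorem holds at $p=1$. It holds for $p$ near $1$ because $V_0$ is continuous in $p$. By Lemma \ref{lem:realize}, the $J$ realization properties also persist for $p$ near $1$. For these $p$, the same lemma and (b) give part (ii) for all $k$ simultaneously.

Finally, $T(\lambda f,\lambda z)=T(f,z)$ for $\lambda>0$, and hence $V_k(\lambda f)=\lambda^{7+6k}V_k(f)$. We may therefore normalize each $f_j$ to have mean one. \qed

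\end{document}
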